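\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ObsVar}{ObsVar}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\RCD}{RCD}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\dv}{div}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[The equality case of isoperimetric rigidity]
{The equality case of isoperimetric rigidity:\\ splitting of measures and exotic spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

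\begin{abstract}
Nakajima and Shioya bounded the observable variance of a metric measure space under an isoperimetric comparison condition, and found a foliation by geodesics in the equality case. We prove that equality holds if and only if the measure splits into isometric copies of the one-dimensional model. The space need not be geodesic, locally compact or non-branching. We then determine all manifolds on which equality occurs and, for closed manifolds, all models for which it occurs. Finally, every twisted sphere, exotic or not, has a Riemannian metric for which the geodesic balls about one point solve the isoperimetric problem for all volumes.
\end{abstract}

\keywords{isoperimetric profile, metric measure space, observable variance, Lipschitz order, exotic sphere}

\maketitle

\section{Introduction}

The equality case of a comparison theorem under a lower Ricci curvature bound usually determines both the metric and the measure along one direction. Nakajima and Shioya \cite{NS} asked what is left of this when only the isoperimetric profile is compared with that of a model. They obtained necessary conditions on the geodesics and on the topology of an extremal space. In this paper we show that the measure is still completely rigid along the geodesics, and we prove that their topological conditions for manifolds are also sufficient.

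An \emph{mm-space} is a complete separable metric space $(X,d)$ with a Borel probability measure $\mu$ of full support. Writing $U_\ep(A)$ for the open $\ep$-neighborhood of a Borel set $A$, we put
\[
\mu^+(A):=\limsup_{\ep\to0+}\frac{\mu(U_\ep(A))-\mu(A)}{\ep},
\qquad I_X(v):=\inf_{\mu(A)=v}\mu^+(A).
\]
The following notions are those of \cite{NS}. The space $X$ is \emph{essentially connected} if $\mu^+(A)>0$ whenever $A$ is closed and $0<\mu(A)<1$. Let $\cV$ be the set of absolutely continuous probability measures on $\R$ whose support is an interval. For $\nu\in\cV$ we always write $J$ for the support, $J^\circ$ for its interior and $V$ for the cumulative distribution function. The \emph{isoperimetric comparison condition} $\IC(\nu)$ requires $I_X(V(t))\ge V'(t)$ for almost every $t$ such that $V(t)$ is the measure of a Borel set. Fix a continuous strictly increasing function $\lambda:[0,\infty)\to[0,\infty)$ and set
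\[
\Var_\lambda(\nu):=\iint\lambda(|s-t|)\,d\nu(s)d\nu(t),\qquad
\ObsVar_\lambda(X):=\sup_f\Var_\lambda(f_*\mu),
\]
where $f:X\to\R$ is $1$-Lipschitz. Let $\cV_\lambda:=\{\nu\in\cV\mid\Var_\lambda(\nu)<\infty\}$.

Theorem 1.2 of \cite{NS} concerns an essentially connected geodesic mm-space with $\IC(\nu)$, $\nu\in\cV_\lambda$. It states that $\ObsVar_\lambda(X)\le\Var_\lambda(\nu)$, and that in the equality case $X$ is covered by minimal geodesics between two points, by rays from one point, or by straight lines. It does not say how $\mu$ is distributed on these geodesics.

\begin{defn}[Splitting of the measure]
Let $f:X\to\R$ be $1$-Lipschitz and $\nu:=f_*\mu$. An \emph{$f$-line} is an isometric embedding $\gamma:\supp\nu\to X$ with $f(\gamma(t))=t$ for all $t$. Let $\Gamma_f$ be the Polish space of $f$-lines with the topology of locally uniform convergence, and let $e(t,\gamma):=\gamma(t)$. We say that \emph{$\mu$ splits along $f$} if
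\[
\mu=e_*(\nu\otimes\pi)=\int_{\Gamma_f}\gamma_*\nu\;d\pi(\gamma)
\]
for some Borel probability measure $\pi$ on $\Gamma_f$.
\end{defn}

We call $X$ \emph{proper} if its closed balls are compact, and \emph{non-branching} if two unit speed minimal geodesics on the same interval coincide as soon as they agree on a nondegenerate subinterval. Our main theorem is the following.

\begin{thm}\label{thm:main}
Let $X$ be an essentially connected mm-space satisfying $\IC(\nu)$, where $\nu\in\cV_\lambda$. Then $\ObsVar_\lambda(X)\le\Var_\lambda(\nu)$, and equality holds if and only if $\mu$ splits along a $1$-Lipschitz function $f$ with $f_*\mu=\nu$. In that case the following hold.
\begin{enumerate}
\item $\nu$ is symmetric about its median. Thus $J$ is compact or $J=\R$.
\item If $J=[a,b]$, then $f=a+d(p,\cdot)=b-d(q,\cdot)$ for two points $p,q$ with $d(p,q)=\diam X$.
\item Every point lies on an $f$-line if $X$ is proper, or if $J$ is compact and $X$ is geodesic.
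\item If $X$ is non-branching, then $e$ is injective on $J^\circ\times\Gamma_f$, and so identifies $\mu$ with the product measure $\nu\otimes\pi$. If $X$ is also proper, then $e$ induces a homeomorphism onto $X$ from the suspension of $\Gamma_f$ or from $\R\times\Gamma_f$.
\end{enumerate}
\end{thm}

The inequality, (2), and the covering and topological statements for geodesic spaces go back to \cite{NS}. What is new is the splitting of $\mu$, which also produces the geodesics instead of assuming that they exist. By (1), the half-line model, which gives the second alternative of \cite{NS}, is never extremal. For $J=\R$, almost every point lies on an $f$-line, but properness cannot be omitted in (3). Section \ref{ssec:nonproper} shows that such an assumption has to be added to \cite[Theorem 1.2]{NS} as well.

Decompositions of a measure along the gradient lines of a $1$-Lipschitz function are familiar from the needle decompositions of Klartag \cite{Kl} and Cavalletti--Mondino \cite{CM}, which use smoothness or a curvature condition. Under the condition $\RCD(1,\infty)$, isometric Gaussian splitting theorems were proved by Gigli--Ketterer--Kuwada--Ohta \cite{GKKO} and Han \cite{Han}, and their stability was studied by Bertrand--Fathi \cite{BF}. Theorem \ref{thm:main} uses no such structure. It applies, for example, to branching spaces such as the $\ell^1$-cubes studied by Nakajima \cite{N2}.

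We turn to manifolds. A \emph{weighted manifold} is a complete connected Riemannian manifold without boundary, with a probability measure of smooth positive density. It is \emph{$\nu$-extremal} if it satisfies $\IC(\nu)$ and $\nu$ is the distribution of a $1$-Lipschitz function. This is the equality case of Theorem \ref{thm:main}, for any $\lambda$ with $\nu\in\cV_\lambda$. By \cite[Corollary 1.3]{NS}, such a manifold is diffeomorphic to a product $\R\times Y$ or to a twisted sphere, that is, two discs glued along their boundaries. Whether the twisted sphere has to be standard was left open there.

\begin{defn}[Admissible model]
A measure $\nu\in\cV$ is \emph{$n$-admissible} if it satisfies the following.
\begin{enumerate}
\item[(A1)] $\nu$ is symmetric about its median and has a smooth positive density $\rho$ on $J^\circ$.
\item[(A2)] The function $I:=\rho\circ V^{-1}$, with $I(0)=I(1):=0$, satisfies $I(x+y)\le I(x)+I(y)$ for $x,y\ge0$, $x+y\le1$.
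\item[(A3)] If $J=\R$, then $I(v)=O(v^{1-1/n})$ as $v\to0$. If $J=[a,b]$, then $\rho(a+t)=t^{n-1}\rho_0(t)$ for small $t>0$, where $\rho_0$ is smooth, even and positive.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm:class}
Let $M$ be a connected manifold of dimension $n\ge2$ and let $\nu\in\cV$.
\begin{enumerate}
\item Let $J$ be bounded. Then $M$ carries a $\nu$-extremal structure if and only if $M$ is a twisted sphere and $\nu$ is $n$-admissible.
\item Let $J$ be unbounded. If $M$ carries a $\nu$-extremal structure, then $M$ is diffeomorphic to a product $\R\times Y$ and $\nu$ is $n$-admissible. The converse holds if $Y$ is compact, and for arbitrary $Y$ if $I''$ is bounded below.
\end{enumerate}
\end{thm}

The logistic distribution has $I(v)=v(1-v)$, and the spherical model $c\sin^{n-1}t\,dt$ on $[0,\pi]$ is $n$-admissible. Hence we obtain the following.

\begin{cor}
A connected manifold of dimension at least two carries a $\nu$-extremal structure for some $\nu\in\cV$ if and only if it is diffeomorphic to a twisted sphere or to a product $\R\times Y$.
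\end{cor}

For noncompact $Y$ we do not determine all the models, and Section \ref{ssec:plane} shows that admissibility alone does not always suffice. Exotic spheres occur even when no weight is allowed.

\begin{thm}\label{thm:vol}
Every twisted sphere has a smooth Riemannian metric and a point $p$ such that, with the normalized Riemannian volume, it is $\nu$-extremal for the distribution $\nu$ of $d(p,\cdot)$. In particular, the geodesic balls about $p$ solve the isoperimetric problem for all volumes.
\end{thm}

This covers all exotic spheres of dimension at least seven. The closest earlier result is that of Qian--Tang \cite{QT}, who constructed on them isoparametric functions with two focal points. The level sets of such a function are critical for area under a volume constraint, whereas here they are global minimizers.

\bigskip\noindent
{\bf Idea of the proofs.}
A probability measure $\nu$ on $\R$ \emph{dominates} its images under $1$-Lipschitz maps $\R\to\R$. It is a \emph{dominant} of $X$ if it dominates $g_*\mu$ for every $1$-Lipschitz $g:X\to\R$. Theorem \ref{thm:main} is deduced from the next theorem, which has no assumption on the space or on the regularity of the distribution. Its hypothesis is the one studied in \cite{N1} and \cite[Theorem 4.1]{NS}.

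\begin{thm}\label{thm:split}
Let $f$ be a $1$-Lipschitz function on an mm-space $X$. If $f_*\mu$ is a dominant of $X$, then $\mu$ splits along $f$.
\end{thm}

We differentiate the distribution of $(1-\ep)f+\ep g$ at $\ep=0$ and find that conditioning on $f$ preserves $1$-Lipschitz functions. By duality, the conditional measures on the levels of $f$ then move with unit speed in the $L^1$-Wasserstein distance, and this is possible only along $f$-lines.

For Theorems \ref{thm:class} and \ref{thm:vol} we start from a split measure and shrink the levels of $f$. Sets whose measure is not small are controlled by the Cheeger constant of the levels. Small sets are cut so that they lie near the two ends, where they are treated separately.

\section{Preliminaries}

\subsection{Distributions of $1$-Lipschitz functions}
For $\nu\in\cV$ and a measurable function $g$ on $X$, put
\[
T_g(t):=\inf\{\,r\mid\mu(g\le r)\ge V(t)\,\},\qquad t\in J^\circ.
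\]
This function is nondecreasing and $(T_g)_*\nu=g_*\mu$. The next lemma is contained in \cite[\S3]{NS}. We recall the argument to make clear that it needs no geodesics.

\begin{lem}\label{lem:T}
Let $X$ be essentially connected and satisfy $\IC(\nu)$, $\nu\in\cV$. If $g$ is $1$-Lipschitz, so is $T_g$. In particular, $\nu$ is a dominant of $X$.
\end{lem}

\begin{proof}
Let $F(r):=\mu(g\le r)$. For almost every $r$ with $0<F(r)<1$ we have $F'(r)\ge\mu^+(\{g\le r\})>0$. The set of $t$ at which $V'(t)$ fails to exist in $(0,\infty)$, or at which the inequality of $\IC(\nu)$ fails, is $\nu$-null. So its image $Z$ under $V$ is Lebesgue null. Since $F$ is monotone, $F'=0$ almost everywhere on $F^{-1}(Z)$. Hence $F(r)\notin Z$ for almost every $r$ as above, and $G:=V^{-1}\circ F$ satisfies $G'\ge1$ almost everywhere on $\{0<F<1\}$. If $T_g(s)=r\le r'<T_g(t)$, then $s\le G(r)\le G(r')<t$, and so $r'-r\le G(r')-G(r)\le t-s$.
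\end{proof}

\begin{lem}[{\cite[Lemma 5.1]{NS}}]\label{lem:attain}
If $\nu$ is a dominant of an mm-space $X$ and $\ObsVar_\lambda(X)=\Var_\lambda(\nu)<\infty$, then $\nu=f_*\mu$ for a $1$-Lipschitz function $f$.
\end{lem}

\subsection{Perimeter}
On a weighted $n$-manifold $(M,\mu)$, the \emph{perimeter} $P(A)$ is the infimum of $\liminf_k\int|\nabla F_k|\,d\mu$ over locally Lipschitz functions $F_k:M\to[0,1]$ converging to $1_A$ in $L^1(\mu)$. When finite, it is the weighted area of the reduced boundary $\partial^*A$; see \cite{Ma} for the basic theory. It is invariant under complements, additive on sets at positive distance, and positive if $0<\mu(A)<1$. It does not decrease if the metric is made smaller while $\mu$ is kept fixed. We also use three standard facts, in which $c_n$ is the Euclidean isoperimetric constant.
\begin{enumerate}
\item[(P1)] $\mu^+(A)\ge P(A)$. In particular, $M$ is essentially connected.
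\item[(P2)] If $\zeta$ is $1$-Lipschitz and $v(r):=\mu(A\cap\{\zeta<r\})$, then for almost every $r$,
\[
P(A\cap\{\zeta<r\})+P(A\setminus\{\zeta<r\})\le P(A)+2v'(r).
\]
\item[(P3)] If $d\mu/d\vol\ge\theta$ on a compact set $R$ and $c<c_n\theta^{1/n}$, then $P(E)\ge c\,\mu(E)^{1-1/n}$ for all $E\subset R$ of sufficiently small measure.
\end{enumerate}
For (P1) take $F=(1-d(\cdot,A)/\ep)_+$. For (P2) multiply $F_k$ by $\chi(\zeta)$ and by $1-\chi(\zeta)$, where $\chi$ falls linearly from $1$ to $0$ on $[r,r+\ep]$. For (P3), which goes back to \cite{BM}, the Euclidean Sobolev inequality and a fine partition of unity give $P(E)\ge c'\mu(E)^{1-1/n}-C\mu(E)$ with $c'>c$.

For a weighted manifold $(Y,\mu_Y)$, we define the \emph{Cheeger constant} $\Ch(Y)$ as the largest $K$ such that
\[
\int|\nabla F|\,d\mu_Y\ge K\int\Big|F-\int F\,d\mu_Y\Big|\,d\mu_Y
\]
for all bounded locally Lipschitz $F$. It is positive for compact $Y$, and it is divided by $w$ when distances are multiplied by $w$.

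\section{Maximum Distribution and Splitting of Measure}

This section is devoted to Theorem \ref{thm:split}. The key is the following first variation formula for the domination order.

\begin{lem}\label{lem:var}
Let $f$ and $\varphi$ be measurable functions on $X$ with $|\varphi|\le B$. Suppose that $\nu:=f_*\mu$ dominates $(f+\ep\varphi)_*\mu$ for all $\ep\in(0,1)$. Then the conditional expectation of $\varphi$ given $f=t$ agrees $\nu$-almost everywhere with a nonincreasing function of $t$.
\end{lem}

\begin{proof}
We may assume that $\nu$ is not a Dirac measure. Let $H$ be the interval of all $t$ with $\nu((-\infty,t])>0$ and $\nu([t,\infty))>0$. Then $\nu(H)=1$, and $\bar H$ is the convex hull of $\supp\nu$. Choose $1$-Lipschitz maps $h_\ep:\R\to\R$ with $(h_\ep)_*\nu=(f+\ep\varphi)_*\mu$.

\emph{Step 1.} Put $\Delta_\ep(s,t):=|s-t|-|h_\ep(s)-h_\ep(t)|\ge0$. For $N>0$, the integrals of $\min\{|s-t|,N\}$ against $\nu\otimes\nu$ and against $(h_\ep)_*\nu\otimes(h_\ep)_*\nu$ differ by at most $2B\ep$. Fatou's lemma gives
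\begin{equation}\label{eq:Delta}
\iint\Delta_\ep\,d\nu\,d\nu\le2B\ep.
\end{equation}
Since $\Delta_\ep(s,t)$ does not decrease when the interval $[s,t]$ is enlarged, it follows that $\Delta_\ep(s,t)=O(\ep)$ for any fixed $s<t$ in $H$.

As $(h_\ep)_*\nu\to\nu$ weakly, $h_\ep(0)$ is bounded. From now on $\ep$ tends to zero along a sequence for which $h_\ep$ converges locally uniformly. The limit agrees on $\bar H$ with an isometry $\iota$ of $\R$, and $\iota_*\nu=\nu$. Replacing $h_\ep$ by $h_\ep\circ\iota^{-1}$, we may assume that $h_\ep(t)\to t$ locally uniformly on $\bar H$. The function
\[
D_\ep(t):=(h_\ep(t)-t)/\ep
\]
is nonincreasing. For $s<t$ in $H$ and small $\ep$ we have $h_\ep(s)<h_\ep(t)$, so that
\begin{equation}\label{eq:osc}
D_\ep(s)-D_\ep(t)=\Delta_\ep(s,t)/\ep=O(1).
\end{equation}

\emph{Step 2.} Let $\eta\in C_c(\R)$ satisfy $\supp\eta\cap\bar H\subset H$, and let $\psi$ be a primitive of $\eta$. Choose $a<b$ in $H$ such that $[a,b]$ is a neighborhood of $\supp\eta\cap\bar H$ relative to $\bar H$. We claim that
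\begin{equation}\label{eq:tail}
\int_{\bar H\setminus[a,b]}|\psi\circ h_\ep-\psi|\,d\nu=o(\ep).
\end{equation}
By symmetry it suffices to treat the part of $\bar H$ to the right of $b$, assuming it is nonempty. For some $r<b$, the function $\psi$ is constant near $\bar H\cap[r,\infty)$. If $\bar H$ is bounded above, the integrand therefore vanishes on this part for small $\ep$. Otherwise fix a large $T>b$. For small $\ep$ we have $h_\ep>r$ on $[b,T]$. If $t>b$ and $\psi(h_\ep(t))\ne\psi(t)$, then $h_\ep(t)<r$, so $h_\ep(t')=r$ for some $t'\in(T,t)$. For all $s\le b$ we get
\[
\Delta_\ep(s,t)\ge\Delta_\ep(b,t')\ge T-b-|h_\ep(b)-r|\ge T/2.
\]
By \eqref{eq:Delta}, such $t$ form a set of measure at most $4B\ep/(T\nu((-\infty,b]))$. Since $\psi$ is bounded and $T$ is arbitrary, \eqref{eq:tail} follows.

\emph{Step 3.} The functions $\eta_\ep(t):=\int_0^1\eta(t+z(h_\ep(t)-t))\,dz$ converge to $\eta$ uniformly on $[a,b]$. By \eqref{eq:tail},
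\[
\int\eta(f)\varphi\,d\mu=\lim_{\ep\to0}\int\frac{\psi(f+\ep\varphi)-\psi(f)}{\ep}\,d\mu
=\lim_{\ep\to0}\int_{[a,b]}\eta_\ep D_\ep\,d\nu.
\]
Apply this to one $\eta\ge0$ with $\int\eta\,d\nu>0$. Together with \eqref{eq:osc}, it shows that $D_\ep$ stays bounded on each compact subset of $H$. By Helly's theorem, a subsequence converges pointwise on $H$ to a nonincreasing function $D$. Then $\int\eta(f)\varphi\,d\mu=\int\eta D\,d\nu$ for every $\eta$ as in Step 2, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:split}]
Let $\nu:=f_*\mu$ and disintegrate $\mu=\int\mu_t\,d\nu(t)$, where $\mu_t$ is a probability measure concentrated on $f^{-1}(t)$ for almost every $t$. Let $g$ be a bounded $1$-Lipschitz function and $g_N:=\max\{f-N,\min\{g,f+N\}\}$. Since $(1-\ep)f+\ep g_N$ is $1$-Lipschitz, Lemma \ref{lem:var} applies to $\varphi=g_N-f$. On each level of $f$ we have $g_N=g$ for large $N$. So $\int g\,d\mu_t-t$ is nonincreasing outside a $\nu$-null set. The same holds for $-g$, whence
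\begin{equation}\label{eq:W1}
\Big|\int g\,d\mu_t-\int g\,d\mu_s\Big|\le|t-s|
\end{equation}
for $s,t$ outside a $\nu$-null set.

Every bounded $1$-Lipschitz function is a bounded pointwise limit of functions $\min\{q_0,q_1+d(\cdot,x_1),\dots,q_k+d(\cdot,x_k)\}$, with $q_i$ rational and $x_i$ in a fixed countable dense set. Hence there is a set $S\subset\supp\nu$ of full measure such that $\mu_t(f^{-1}(t))=1$ and \eqref{eq:W1} hold for all $s,t\in S$ and all $g$. By the Kantorovich--Rubinstein theorem \cite[Theorem 1.14]{Vi}, the measures $\mu_s$ and $\mu_t$ have a coupling under which the mean of $d(x,y)$ is at most $|s-t|$. But $d(x,y)\ge|f(x)-f(y)|=|s-t|$ almost surely. Therefore $d(x,y)=|s-t|$ almost surely.

We now glue these couplings, as is usual for curves in Wasserstein spaces (cf.\ \cite{Li}). Let $S_0=\{t_1,t_2,\dots\}$ be a countable dense subset of $S$. It is dense in $\supp\nu$. Gluing the couplings for neighboring points among $t_1,\dots,t_k$, and taking the other coordinates independent, gives a probability measure $\pi_k$ on $X^{S_0}$ with marginals $\mu_t$ such that almost surely
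\begin{equation}\label{eq:line}
f(x_t)=t,\qquad d(x_s,x_t)=|s-t|
\end{equation}
for $s,t\in\{t_1,\dots,t_k\}$. The marginals being fixed, $\{\pi_k\}$ is tight. A limit point $\pi$ is concentrated on the closed set where \eqref{eq:line} holds for all $s,t\in S_0$. Since $X$ is complete, restriction to $S_0$ is a homeomorphism from $\Gamma_f$ onto this set. Under $\pi$, the law of $\gamma(t)$ is $\mu_t$ for $t\in S_0$, and then for all $t\in S$ by \eqref{eq:W1}. Integrating in $t$ gives $\mu=e_*(\nu\otimes\pi)$.
\end{proof}

\section{Proof of Main Theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:T}, $\nu$ is a dominant of $X$, which gives the inequality. If equality holds, Lemma \ref{lem:attain} provides $f$ with $f_*\mu=\nu$, and $\mu$ splits along $f$ by Theorem \ref{thm:split}. The converse is clear. Note that $f(X)\subset J$, because $\mu$ has full support.

(1) The map $-T_{-f}=V^{-1}\circ(1-V)$ is a decreasing involution of $J^\circ$ preserving $\nu$. It is $1$-Lipschitz by Lemma \ref{lem:T}, hence an isometry, hence the reflection in the median.

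(2) Take an $f$-line $\gamma$ and put $p:=\gamma(a)$, $q:=\gamma(b)$. The function $g:=a+d(p,\cdot)$ satisfies $g\ge f$ and has essential infimum $a$. Thus $T_g(a+)=a$, and $T_g(t)\le t$ by Lemma \ref{lem:T}. This gives $\int g\,d\mu\le\int f\,d\mu$, so $g=f$. The same argument applies to $q$. Finally, for any $x,y$, adding the triangle inequalities through $p$ and through $q$ gives $2d(x,y)\le2(b-a)=2d(p,q)$.

(3) The union of the $f$-lines has full measure, so it is dense. If $X$ is proper, it is closed by the Arzel\`a--Ascoli theorem. If $J$ is compact and $X$ is geodesic, then by (2) a minimal geodesic from $p$ to $x$ followed by one from $x$ to $q$ is an $f$-line.

(4) Suppose that $\gamma(t)=\gamma'(t')$ with $t,t'\in J^\circ$. Applying $f$ gives $t=t'$. The curve that follows $\gamma$ up to time $t$ and $\gamma'$ afterwards is $1$-Lipschitz and is a right inverse of $f$, so it is an $f$-line. By non-branching it equals both $\gamma$ and $\gamma'$. Thus $e$ is injective on $J^\circ\times\Gamma_f$, and is a Borel isomorphism onto its image. If $X$ is proper, then $e:J\times\Gamma_f\to X$ is onto by (3), and it is a proper map by the Arzel\`a--Ascoli theorem. So it is a quotient map. It is injective if $J=\R$, and if $J=[a,b]$ it collapses exactly $\{a\}\times\Gamma_f$ and $\{b\}\times\Gamma_f$.
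\end{proof}

\section{Isoperimetric Comparison for Thin Fibers}\label{sec:thin}

Throughout this section $\nu$ is $n$-admissible. Then $I$ is continuous on $[0,1]$, $I(v)=I(1-v)$, and
\[
C_I:=\sup_{0<v\le1}I(v)/v^{1-1/n}<\infty.
\]
Let $M$ be a weighted $n$-manifold which, after two poles are removed if $J$ is compact, has the form
\begin{equation}\label{eq:form}
(J^\circ\times Y,\ dt^2+g_t,\ \nu\otimes\mu_Y).
\end{equation}
We write $Y_t:=(Y,g_t,\mu_Y)$ for the fiber over $t$, and define the \emph{deficit}
\[
\df(A):=I(\mu(A))-P(A).
\]
The coordinate $t$ is $1$-Lipschitz with distribution $\nu$. By (P1), $M$ is therefore $\nu$-extremal if $\df(A)\le0$ for all Borel sets $A$, and it is enough to check this for $\mu(A)\le1/2$. By (A2), the deficit is subadditive on sets at positive distance.

The first lemma is due to Bobkov \cite{Bo}.

\begin{lem}\label{lem:line}
If $E\subset J^\circ$ is open and its boundary $\partial E$ in $J^\circ$ is locally finite, then $I(\nu(E))\le\sum_{t\in\partial E}\rho(t)$.
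\end{lem}

\begin{proof}
The $1$-periodic extension of $I$ is even and satisfies $I(x\pm y)\le I(x)+I(y)$ for all real $x,y$. If $\partial E$ is finite, then $\nu(E)$ is, modulo $1$, a signed sum of values $V(t)$ at distinct points of $\partial E$, and the claim follows. In general, intersect $E$ with intervals exhausting $J^\circ$, and use that $I$ is continuous and vanishes at $0$ and $1$.
\end{proof}

The next lemma is in the spirit of the inequalities of Bobkov--Houdr\'e \cite{BH} for product measures.

\begin{lem}\label{lem:large}
Let $m:=\mu(A)\in(0,1)$, and let $C\ge0$ satisfy
\begin{equation}\label{eq:semi}
I(x)\ge I(m)+I'(m)(x-m)-C(x-m)^2\quad\text{for all }x\in[0,1].
\end{equation}
If $\Ch(Y_t)\ge K:=2(C+\max I)$ for every fiber that meets $A$, then $\df(A)\le0$.
\end{lem}

\begin{proof}
Let $F:M\to[0,1]$ be locally Lipschitz with $\int|\nabla F|\,d\mu<\infty$. Put
\[
u(t):=\int F(t,\cdot)\,d\mu_Y,\quad\hat u:=\min\{u,1-u\},\quad
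\beta(t):=\int|F-1_A|(t,\cdot)\,d\mu_Y.
\]
The function $u$ is locally absolutely continuous. Pointwise we have $\hat u\le|F-u|+|F-1_A|$. So the integral over $Y_t$ of the norm of the fiberwise gradient of $F$ is at least $K(\hat u-\beta)$ if $Y_t$ meets $A$. This is also true for the other fibers, where $\beta=u$. Minkowski's inequality yields
\begin{equation}\label{eq:reduce}
\int|\nabla F|\,d\mu\ge\int\sqrt{u'^2+K^2\hat u^2}\,d\nu-K\|F-1_A\|_{L^1(\mu)}.
\end{equation}

For $s\in[0,1]$ let $v(s):=\nu(u>s)$ and
\[
\alpha(s):=\begin{cases}\nu(s\le u\le\frac12)&\text{if }s\le\frac12,\\[2pt]
\nu(\frac12<u\le s)&\text{if }s>\frac12,\end{cases}
\qquad Q:=\int_0^1\alpha(s)^2\,ds.
\]
The mean of $v$ on $[0,1]$ is $m_F:=\int F\,d\mu$. Since $\alpha=|v-v(\frac12)|$ almost everywhere,
\begin{equation}\label{eq:Q}
\int_0^1(v-m)^2\,ds\le Q+(m_F-m)^2.
\end{equation}
For $s\le\frac12$, the integral of $\alpha(u)$ over $\{s\le u\le\frac12\}$ is the $\nu\otimes\nu$-measure of $\{(t,t')\mid s\le u(t)\le u(t')\le\frac12\}$, which is at least $\alpha(s)^2/2$. The same bound holds for the integral over $\{\frac12<u\le s\}$ when $s>\frac12$. Integrating in $s$, we obtain $\int\hat u\,\alpha(u)\,d\nu\ge Q/2$.

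Since $0\le\alpha\le1$, we have $\sqrt{u'^2+K^2\hat u^2}\ge(1-\alpha(u)^2)|u'|+K\hat u\,\alpha(u)$. The one-dimensional coarea formula, Lemma \ref{lem:line}, \eqref{eq:semi} and \eqref{eq:Q} now give
\begin{align*}
\int\sqrt{u'^2+K^2\hat u^2}\,d\nu
&\ge\int_0^1(1-\alpha(s)^2)\sum_{u(t)=s}\rho(t)\,ds+\frac{KQ}2\\
&\ge\int_0^1I(v(s))\,ds+CQ\\
&\ge I(m)+I'(m)(m_F-m)-C(m_F-m)^2.
\end{align*}
Letting $F\to1_A$ in \eqref{eq:reduce} proves $P(A)\ge I(m)$.
\end{proof}

Let $0<m_0\le1/2$. By Taylor's formula and $I\ge0$, \eqref{eq:semi} holds for all $m\in[m_0,1/2]$ with $C=8m_0^{-2}\|I\|_{C^2[m_0/2,1-m_0/2]}$. We write $K_I(m_0)$ for the corresponding value of $K$.

Small sets are handled by the truncation argument commonly used to prove that isoperimetric regions are bounded.

\begin{lem}\label{lem:cut}
Let $\zeta$ be $1$-Lipschitz, $r_0<r_1$, $\eta>0$, and $m:=\mu(A)<(\eta(r_1-r_0)/2n)^n$. Assume that every Borel set $E\subset A\cap\{\zeta<r_1\}$ satisfies
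\begin{equation}\label{eq:cut}
P(E)\ge I(m)-I(m-\mu(E))+\eta\,\mu(E)^{1-1/n}.
\end{equation}
Then $\df(A\setminus\{\zeta<r\})\ge\df(A)$ for some $r\in(r_0,r_1)$.
\end{lem}

Note that, by (A2), \eqref{eq:cut} follows from $P(E)\ge(C_I+\eta)\mu(E)^{1-1/n}$.

\begin{proof}
Let $v(r)$ be as in (P2). If $2v'>\eta v^{1-1/n}$ almost everywhere on $(r_0,r_1)$, then $v>0$ and $(v^{1/n})'>\eta/2n$ almost everywhere there. This contradicts the bound on $m$. So there is an $r$ at which both (P2) and $2v'(r)\le\eta v(r)^{1-1/n}$ hold. Applying \eqref{eq:cut} to $E=A\cap\{\zeta<r\}$ gives $P(A\setminus E)\le P(A)-I(m)+I(m-v(r))$.
\end{proof}

Near a pole the fibers cannot be shrunk, because the metric has to be smooth. There we adapt the divergence argument of Betta--Brock--Mercaldo--Posteraro \cite{BBMP}. Let $h_0$ be the round metric of $S^{n-1}$ and $\omega$ its normalized volume.

\begin{lem}\label{lem:pole}
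Let $J=[0,L]$. There are $\tau\in(0,L/4)$ and a smooth odd function $w_0$, with $w_0'(0)=1$ and $w_0>0$ on $(0,\tau]$, such that for the metric $dt^2+w_0(t)^2h_0$ and the measure $\nu\otimes\omega$ we have $\df(E)\le0$ for all $E\subset\{t<\tau\}$.
\end{lem}

\begin{proof}
By (A3), $V(t)=\theta|B^n|t^n(1+\beta t^2+O(t^4))$ for constants $\theta>0$ and $\beta$, where $|B^n|$ is the volume of the Euclidean unit ball and the last factor is smooth and even. On the round $n$-sphere of radius $R$, let $r(t)$ be the radius of the ball of volume $V(t)/\theta$. Near zero, $r(t)$ is smooth and odd, and expanding the volume of spherical balls gives
\[
a:=\frac{dr}{dt}=1+br^2+O(r^4),\qquad b=\frac{3\beta}n+\frac{n-1}{2(n+2)R^2}.
\]
Fix $R$ so small that $b>0$, and put $w_0:=R\sin(r/R)/a$. The change of variable $t\mapsto r$ identifies a neighborhood of the pole with a spherical cap. It turns $\mu$ into $\theta$ times the spherical volume, and our metric into $a^{-2}$ times the spherical metric. Thus $P(E)=\theta\int_{\partial^*E}a$, where now all integrals and divergences are spherical.

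The Lipschitz vector field $Z:=(a-1)\partial_r$ has divergence $(n+1)br+O(r^3)$, a smooth function of $r$. Choose $\tau$ so that $a\ge1$ and $\dv Z$ increases with $r$ for $t\le\tau$. Let $B$ be the centered ball with the volume of $E$. The spherical isoperimetric inequality and the divergence theorem give
\[
\int_{\partial^*E}a\ge\int_{\partial B}1+\int_E\dv Z\ge\int_{\partial B}1+\int_B\dv Z=\int_{\partial B}a.
\]
Hence $P(E)\ge P(B)=I(\mu(E))$.
\end{proof}

\section{Extremal Weighted Manifolds}\label{sec:class}

We now prove Theorem \ref{thm:class}. For noncompact fibers we need one more lemma, proved by a standard Lyapunov function argument.

\begin{lem}\label{lem:Ch}
Every complete connected Riemannian manifold $Y$ has a probability measure of smooth positive density with $\Ch(Y)>0$.
\end{lem}

\begin{proof}
We may assume that $Y$ is noncompact. Let $r$ be the distance from a point. By Laplacian comparison, $\Delta r\le k(r)$ in the sense of distributions on $\{r>0\}$, for some continuous function $k$. Choose a smooth $\Psi$ such that $\Psi'\ge k+1$ on $[1,\infty)$ and $\mu_Y:=e^{-\Psi(r)}\vol$ is a probability measure. Testing the Laplacian bound with $ue^{-\Psi(r)}$ gives $\int u\,d\mu_Y\le\int|\nabla u|\,d\mu_Y$ for compactly supported Lipschitz $u\ge0$ vanishing on $\{r\le1\}$. Cutting off at infinity extends this to bounded locally Lipschitz $u\ge0$ vanishing on $\{r\le1\}$.

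Given $F$, let $c$ be its mean on a fixed smooth bounded connected domain containing $\{r\le2\}$. Apply the last inequality to $\chi|F-c|$, where $\chi$ is a cutoff equal to $0$ on $\{r\le1\}$ and to $1$ on $\{r\ge2\}$. With the $L^1$-Poincar\'e inequality of the domain, we get $\int|F-c|\,d\mu_Y\le C\int|\nabla F|\,d\mu_Y$. Up to the value of $C$, this survives replacing the density by a comparable smooth one, and then replacing $c$ by the mean of $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
\emph{Necessity.} Let $M$ be $\nu$-extremal. It is proper and non-branching, so all of Theorem \ref{thm:main} applies, with a bounded $\lambda$. In particular $\nu$ is symmetric.

Suppose that $J=[0,L]$. Then $f=d(p,\cdot)$. Each unit speed geodesic from $p$ agrees initially with an $f$-line, so it is minimal until it reaches $q$ at time $L$. Thus $\exp_p$ maps the open ball of radius $L$ diffeomorphically onto $M\setminus\{q\}$, and likewise with $p$ and $q$ exchanged. So $M$ is the union of the discs $\{f\le L/2\}$ and $\{f\ge L/2\}$. If $\Theta$ is the density of $\mu$ in normal coordinates at $p$, then $\rho(t)=t^{n-1}\int_{S^{n-1}}\Theta(t\xi)\,d\xi$. This gives (A1) and (A3).

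Suppose that $J=\R$. We argue as in \cite[Lemma 5.3]{NS}. For an $f$-line $\gamma$ and small $r>0$, the function $f$ lies between $t+r-d(\cdot,\gamma(t+r))$ and $t-r+d(\cdot,\gamma(t-r))$. These barriers touch at $\gamma(t)$ and have locally uniform Hessian bounds near it. So $f$ is locally $C^{1,1}$ with $|\nabla f|=1$. For almost every $t$ we have $\mu^+(\{f\le t\})\le V'(t)\le I_M(V(t))$, so $\{f\le t\}$ minimizes $\mu^+$ for its measure. Fix such a $t$. By compactly supported variations, $Y:=f^{-1}(t)$ has constant weighted mean curvature in the weak sense, and hence is smooth by elliptic regularity. Its normal geodesics are the $f$-lines. They realize the distance from $Y$ for all time, so they have no focal points. By Theorem \ref{thm:main}(4), the normal exponential map is thus a diffeomorphism $\R\times Y\to M$. In these coordinates $\mu$ is a product measure with factor $\nu$, so $\rho$ is smooth and positive. This is (A1). Small geodesic balls, $\IC(\nu)$ and the continuity of $I$ on $(0,1)$ give (A3).

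In both cases, for $x,y>0$ with $x+y<1$, the set $\{x\le V(f)\le1-y\}$ has measure $1-x-y$ and boundary measure at most $I(x)+I(1-y)$. Now (A2) follows from $\IC(\nu)$, symmetry and continuity.

\smallskip
\emph{Sufficiency for $J=[0,L]$.} Let $M$ be obtained by gluing two discs by a diffeomorphism $\phi$ of $S^{n-1}$. Only the isotopy class of $\phi$ matters, so by Moser's theorem \cite{Ms} we may assume that $\phi_*\omega=\omega$. Write
\[
M\setminus\{p,q\}=(0,L)\times S^{n-1},
\]
with the charts $t\xi$ at $p$ and $(L-t)\phi(\xi)$ at $q$. By (A1) and (A3), $\mu:=\nu\otimes\omega$ has a smooth positive density on $M$.

Let $\tau$ and $w_0$ be as in Lemma \ref{lem:pole}. Choose a smooth family of metrics $g_t$ with $g_t\le w_0(t)^2h_0$ for $t\le\tau$ and $g_t\le w_0(L-t)^2\phi^*h_0$ for $t\ge L-\tau$, with equality near $0$ and $L$. Then $dt^2+g_t$ is smooth on $M$. We take $g_t$ so small on $R:=\{\tau/2\le t\le L-\tau/2\}$ that (P3) gives a positive $m_0<\min\{1/2,(\tau/4n)^n\}$ with
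\[
P(E)\ge(C_I+1)\mu(E)^{1-1/n}\quad\text{for }E\subset R,\ \mu(E)\le m_0.
\]
This inequality and the conclusion of Lemma \ref{lem:pole} persist when $g_t$ is made smaller. We have $\Ch(Y_t)\to\infty$ at both poles. So, shrinking $g_t$ away from the poles, we can also achieve $\Ch(Y_t)\ge K_I(m_0)$ for all $t$.

If $m_0\le\mu(A)\le1/2$, then $\df(A)\le0$ by Lemma \ref{lem:large}. If $\mu(A)<m_0$, apply Lemma \ref{lem:cut} with $\zeta=|t-L/2|$, $r_0=L/2-\tau$, $r_1=L/2-\tau/2$ and $\eta=1$. It bounds $\df(A)$ by the deficit of a subset of $\{t<\tau\}\cup\{t>L-\tau\}$, which is nonpositive by Lemma \ref{lem:pole}.

\smallskip
\emph{Sufficiency for $J=\R$ and compact $Y$.} Let the median of $\nu$ be $0$. Fix a metric $h$ on $Y$ with normalized volume $\mu_Y$, and consider the complete metrics $dt^2+w(t)^2h$ with the measure $\mu:=\nu\otimes\mu_Y$. First choose a smooth $w>0$ so small that $c_n(d\mu/d\vol)^{1/n}\ge C_I+2$ everywhere. By (P3) there are numbers $1/2=m_0>m_1>m_2>\cdots$ tending to zero, with $m_1<(2n)^{-n}$, such that for $k\ge1$,
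\[
P(E)\ge(C_I+1)\mu(E)^{1-1/n}\quad\text{for }E\subset\{|t|\le k+1\},\ \mu(E)\le m_k.
\]
Then decrease $w$ so that $\Ch(Y_t)\ge K_I(m_{k+1})$ whenever $|t|\ge k\ge0$. This is possible since only finitely many conditions are imposed on each compact interval.

Suppose that $\mu(A_0)\le m_0$ and $\df(A_0)>0$. We construct sets $A_k\subset\{|t|\ge k\}$ with $\mu(A_k)\le m_k$ and $\df(A_k)\ge\df(A_0)$. Given $A_k$, Lemma \ref{lem:large} forces $\mu(A_k)<m_{k+1}$. Then Lemma \ref{lem:cut}, with $\zeta=|t|$, $r_0=k+1$, $r_1=k+2$ and $\eta=1$, gives $A_{k+1}$. It follows that $\df(A_0)\le I(\mu(A_k))\to0$, a contradiction.

\smallskip
\emph{Sufficiency for $J=\R$ and $I''$ bounded below.} Here \eqref{eq:semi} holds for all $m$ with one constant $C$. By Lemma \ref{lem:Ch} and scaling, $Y$ can be made a weighted manifold with $\Ch(Y)\ge2(C+\max I)$. The product $(\R,\nu)\times Y$ is $\nu$-extremal by Lemma \ref{lem:large}.
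\end{proof}

\section{Twisted Spheres with the Riemannian Volume}

For the Riemannian volume, very small sets satisfy the same isoperimetric inequality to first order at all points. So the proof of Theorem \ref{thm:vol} needs the following two finer results.

\begin{thm}[Druet \cite{Dr}]\label{thm:Dr}
On a closed Riemannian $n$-manifold of scalar curvature less than $n(n-1)k$, $k>0$, every set of sufficiently small volume has perimeter at least that of a ball of the same volume in the sphere of curvature $k$.
\end{thm}

\begin{thm}[Brendle {\cite[Theorem 1.4]{Br}}]\label{thm:Br}
Let $n\ge3$, and let $w$ be smooth and odd with $w'(0)=1$ and $w'>0$. Assume that, for $r>0$,
\[
2\frac{w''}w-(n-2)\frac{1-w'^2}{w^2}\ \text{ is nondecreasing,}\qquad\frac{w''}w+\frac{1-w'^2}{w^2}>0.
\]
Then every closed connected embedded hypersurface of constant mean curvature in $(\R^n,dr^2+w(r)^2h_0)$ is a sphere centered at the origin.
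\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:vol}]
In dimension at most two we take the round sphere, so let $n\ge3$. Let $M$ and $\phi$ be as in Section \ref{sec:class}, with $\phi_*\omega=\omega$.

\emph{Step 1: a thin metric with two conical points.} Let $L=10$ and $s:=\min\{t,L-t\}$. Take a smooth concave function $W$ on $[0,L]$, symmetric about $L/2$, with $W(t)=t$ for $t\le4$. Take a smooth family of metrics $h_t$ on $S^{n-1}$, all with the volume element of $h_0$, equal to $h_0$ for $t\le4$ and to $\phi^*h_0$ for $t\ge6$. It is obtained by interpolating and rescaling conformally. The normalized volume of
\[
g^\ep:=dt^2+\ep^2W(t)^2h_t
\]
is a measure $\mu_0=\nu_0\otimes\omega$ independent of $\ep$. The measure $\nu_0$ is $n$-admissible. Let $I_0$ be its function $I$, and $C_0:=C_{I_0}$. The density of $\mu_0$ with respect to the volume of $g^\ep$ tends to infinity as $\ep\to0$. Apply (P3) for one small value of $\ep$ and use the monotonicity of $P$. This gives a positive $m_0<\min\{1/2,(C_0/2n)^n\}$ such that, for all small $\ep$,
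\begin{equation}\label{eq:mid}
P(E)\ge4C_0\,\mu_0(E)^{1-1/n}\quad\text{for }E\subset\{s\ge1\},\ \mu_0(E)\le2m_0.
\end{equation}
Fix such an $\ep<1$ for which, in addition, all fibers have Cheeger constant at least $2K_{I_0}(m_0)$.

\emph{Step 2: rounding off the conical points.} Choose a smooth convex nonincreasing function $\Phi$ on $[0,\infty)$ with $\Phi(0)=1$, $\Phi''(0)>0$, and $\Phi=\ep^2$ near infinity. Let $w$ solve $w'=\Phi(w^2)^{1/2}$, $w(0)=0$. With $z=w^2$ we have
\[
\frac{w''}w=\Phi'(z),\qquad\frac{1-w'^2}{w^2}=\frac{1-\Phi(z)}z.
\]
By convexity of $\Phi$, Theorem \ref{thm:Br} applies to $N:=(\R^n,dr^2+w^2h_0)$. Moreover $w$ is concave on $[0,\infty)$, and $w(r)=\ep(r+r_*)$ for large $r$, with $r_*>0$.

For small $\delta>0$, replace $\ep W(t)=\ep t$ near $t=0$ by $\delta w(t/\delta-r_*)$, $t\ge\delta r_*$, and do the same at the other end. We obtain a smooth metric on $M$, equal to $g^\ep$ on $\{s\ge1/2\}$, whose fibers are no larger than those of $g^\ep$. The two caps forming $\{s<4\}$ are centered balls in the rescaled space $\delta N$. The normalized volume is $\mu=\nu\otimes\omega$, where $\nu$ is symmetric and log-concave. So $I$ is concave and $\nu$ is $n$-admissible. As $\delta\to0$, $I\to I_0$ uniformly, and in $C^2$ on compact subsets of $(0,1)$. On $\{s\ge1/2\}$ the ratio $\mu/\mu_0$ is a constant tending to one.

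Put $\kappa:=c_n\vol(M)^{-1/n}$, which has a positive limit as $\delta\to0$. There are constants $m_1,C_1,c_*>0$, independent of small $\delta$, such that for $v\le m_1$,
\begin{align}
P(E)&\ge\kappa v^{1-1/n}(1-C_1v^{2/n})\quad\text{if }E\subset\{s\ge1\},\ \mu(E)=v,\label{eq:Dr}\\
I(v)&\le\kappa v^{1-1/n}\big(1-c_*\min\{1,\delta^{-2}v^{2/n}\}\big).\label{eq:tip}
\end{align}
Here \eqref{eq:Dr} follows from Theorem \ref{thm:Dr}, because the metric near $\{s\ge1\}$ does not depend on $\delta$. For \eqref{eq:tip}, a centered ball in $N$ with boundary area $n|B^n|w^{n-1}$ has volume $n|B^n|\int_0^wy^{n-1}\Phi(y^2)^{-1/2}dy$. Since $\Phi'(0)<0$, this volume lies between $|B^n|w^n(1+c\min\{1,w^2\})$ and $|B^n|w^n/\ep$ for some $c>0$, and scaling gives \eqref{eq:tip}. Below we first take $m_1$ small and then $\delta$ small. In particular,
\begin{equation}\label{eq:middef}
\df(E)\le0\quad\text{for }E\subset\{s\ge1\},\ \mu(E)\le m_1.
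\end{equation}

\emph{Step 3: separating a counterexample.} By compactness of sets of bounded perimeter, the deficit attains its maximum at a set $A$ with $m:=\mu(A)\le1/2$. Suppose that this maximum is positive. Lemma \ref{lem:large} gives $m<m_0$. By concavity,
\begin{equation}\label{eq:conc}
I(m)-I(m-v)\le vI(m)/m\qquad(0\le v\le m).
\end{equation}

If $m\ge m_1$, then $I(m)\le2C_0m^{1-1/n}$, so the right side of \eqref{eq:conc} is at most $2C_0v^{1-1/n}$. By \eqref{eq:mid}, Lemma \ref{lem:cut} applies with $\zeta=-s$, $r_0=-2$, $r_1=-1$ and $\eta=C_0$. It gives a maximizer contained in $\{s<2\}$.

If $m<m_1$, choose $c\in\{3/2,5/2\}$ with $\mu(A\cap\{|s-c|<1/2\})\le m/2$. For $v\le m/2$, the right side of \eqref{eq:conc} is at most $2^{-1/n}\kappa v^{1-1/n}$, by \eqref{eq:tip}. By \eqref{eq:Dr} and the smallness of $m_1$, Lemma \ref{lem:cut} applies with $\zeta=|s-c|$, $r_0=0$, $r_1=1/2$ and $\eta=(1-2^{-1/n})\kappa/2$. It gives a maximizer contained in $A$ that misses a neighborhood of $\{s=c\}$.

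In both cases we have a maximizer $A_p\cup A_q\cup A'$ whose three parts, some possibly empty, are at positive distance from each other. Here $A_p\subset\{t<3\}$ and $A_q\subset\{t>L-3\}$, and $\df(A')\le0$ by \eqref{eq:middef}.

\emph{Step 4: the caps.} Replace $A_p$ by its spherical symmetrization about an axis through $p$. This keeps its volume and does not increase its perimeter \cite{MHH}. So the whole set is still a maximizer, and in particular an isoperimetric region. By the regularity theory \cite{Mg}, after a change on a null set its boundary is a smooth hypersurface of constant mean curvature outside a closed singular set of dimension at most $n-8$. The singular set of $\partial A_p$ is $O(n-1)$-invariant, and orbits off the axis have dimension $n-2$. So it lies on the axis. A tangent cone at a point of the axis is an $O(n-1)$-invariant area-minimizing cone. It is a hyperplane, because the equator is the only minimal parallel of $S^{n-1}$. Hence there are no singular points.

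By Theorem \ref{thm:Br}, each component of $\partial A_p$ is a level set of $t$. Lemma \ref{lem:line} gives $\df(A_p)\le0$. Treating $A_q$ in the same way, we find that the maximum of the deficit is nonpositive, a contradiction. So $M$ is $\nu$-extremal, and $t$ differs from $d(p,\cdot)$ by a constant. Each ball $B$ about $p$ has $\mu^+(B)=P(B)=I(\mu(B))$, so it is isoperimetric.
\end{proof}

\section{Examples}

\subsection{An extremal geodesic space not covered by lines}\label{ssec:nonproper}
Let $X$ be the completion of $\R^2$ with the metric
\[
dt^2+w(t,y)^2dy^2,\qquad w(t,y)^2:=\frac{t^2+e^{-2y^2}}{1+t^2},
\]
and let $\mu$ be the standard Gaussian measure. Note that $e^{-y^2}=w(0,y)\le w\le1$. The inclusion of the Euclidean plane in $X$ is $1$-Lipschitz. By the Gaussian isoperimetric inequality, $X$ is therefore essentially connected and satisfies $\IC(\nu)$ for the standard Gaussian measure $\nu$ on $\R$. The function $t$ is $1$-Lipschitz with distribution $\nu$, so equality holds in Theorem \ref{thm:main}.

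The metric is comparable to the Euclidean one on each set $\{|y|\le c\}$ and $\{|t|\ge c\}$, $c>0$. So a Cauchy sequence with no limit in $\R^2$ has $t\to0$, and $y\to+\infty$ or $y\to-\infty$. Since the $y$-axis has finite length, $X=\R^2\cup\{x_+,x_-\}$, where $x_\pm$ are its two ends.

The space $X$ is geodesic. Indeed, the lines $y=\mathrm{const}$ are minimal, so a curve between two points of $\R^2$ can be confined to the strip between them without increasing its length. In this strip a shortest curve exists. A minimal geodesic from a point of $\R^2$ to $x_\pm$ is obtained from those to $(0,\pm k)$ by a diagonal limit over strips. The $y$-axis is a minimal geodesic from $x_-$ to $x_+$.

A curve from $(t,y)$ to $x_+$ crosses the strip between $y$ and $y+1$, on which $w\ge c(y)>0$. Hence $d((t,y),x_+)\ge(t^2+c(y)^2)^{1/2}>|t|$. If $x_+$ were an interior point of a minimal geodesic, its two halves would contain points $z_1=(t_1,y)$ and $z_2=(t_2,y)$ with the same $y$. But
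\[
d(z_1,z_2)\le|t_1|+|t_2|<d(z_1,x_+)+d(x_+,z_2),
\]
which is impossible. The same holds for $x_-$. In particular, the interiors of minimal geodesics are Riemannian geodesics, and $X$ is non-branching. It is unbounded, and it is covered neither by straight lines nor by rays from one point. So none of the three alternatives of \cite[Theorem 1.2]{NS} holds for this non-proper space.

\subsection{An admissible model that does not occur on the plane}\label{ssec:plane}
Inscribe a polygon in the graph of $\sqrt v$ at a sequence decreasing to zero fast enough, smooth its corners, and extend it symmetrically. This gives a smooth positive concave function $I$ on $(0,1)$ with
\[
I(v)=I(1-v),\qquad0<\limsup_{v\to0}\frac{I(v)}{\sqrt v}<\infty,\qquad\int_0^{1/2}\frac{dv}{I(v)}=\infty.
\]
The equation $V'=I(V)$ then defines a $2$-admissible $\nu$ with $J=\R$. By Theorem \ref{thm:class}, it occurs on $\R\times S^1$. It does not occur on $\R^2$. Indeed, $\IC(\nu)$ applied to small discs would bound $d\mu/d\vol$ below by a positive constant. A level set of $f$ would be a properly embedded line, hence of infinite weighted length, whereas its weighted length is $\rho(t)$.

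\begin{thebibliography}{99}

\bibitem{BM} P. B\'erard and D. Meyer, \emph{In\'egalit\'es isop\'erim\'etriques et applications}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{15} (1982).

\bibitem{BF} J. Bertrand and M. Fathi, \emph{Stability of eigenvalues and observable diameter in $\RCD(1,\infty)$ spaces}, arXiv:2107.05324.

\bibitem{BBMP} M. F. Betta, F. Brock, A. Mercaldo, and M. R. Posteraro, \emph{A weighted isoperimetric inequality and applications to symmetrization}, J. Inequal. Appl. \textbf{4} (1999).

\bibitem{Bo} S. G. Bobkov, \emph{Isoperimetric problem on the real line}, J. Math. Sci. \textbf{88} (1998).

\bibitem{BH} S. G. Bobkov and C. Houdr\'e, \emph{Isoperimetric constants for product probability measures}, Ann. Probab. \textbf{25} (1997).

\bibitem{Br} S. Brendle, \emph{Constant mean curvature surfaces in warped product manifolds}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{117} (2013).

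\bibitem{CM} F. Cavalletti and A. Mondino, \emph{Sharp and rigid isoperimetric inequalities in metric-measure spaces with lower Ricci curvature bounds}, Invent. Math. \textbf{208} (2017).

\bibitem{Dr} O. Druet, \emph{Sharp local isoperimetric inequalities involving the scalar curvature}, Proc. Amer. Math. Soc. \textbf{130} (2002).

\bibitem{GKKO} N. Gigli, C. Ketterer, K. Kuwada, and S. Ohta, \emph{Rigidity for the spectral gap on $\RCD(K,\infty)$-spaces}, Amer. J. Math. \textbf{142} (2020).

\bibitem{Han} B.-X. Han, \emph{Rigidity of some functional inequalities on RCD spaces}, J. Math. Pures Appl. \textbf{145} (2021).

\bibitem{Kl} B. Klartag, \emph{Needle decompositions in Riemannian geometry}, Mem. Amer. Math. Soc. \textbf{249} (2017).

\bibitem{Li} S. Lisini, \emph{Characterization of absolutely continuous curves in Wasserstein spaces}, Calc. Var. Partial Differential Equations \textbf{28} (2007).

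\bibitem{Ma} F. Maggi, \emph{Sets of finite perimeter and geometric variational problems}, Cambridge University Press, 2012.

\bibitem{Mg} F. Morgan, \emph{Regularity of isoperimetric hypersurfaces in Riemannian manifolds}, Trans. Amer. Math. Soc. \textbf{355} (2003).

\bibitem{MHH} F. Morgan, S. Howe, and N. Harman, \emph{Steiner and Schwarz symmetrization in warped products and fiber bundles}, Rev. Mat. Iberoam. \textbf{27} (2011).

\bibitem{Ms} J. Moser, \emph{On the volume elements on a manifold}, Trans. Amer. Math. Soc. \textbf{120} (1965).

\bibitem{N1} H. Nakajima, \emph{The maximum of the $1$-measurement of a metric measure space}, arXiv:1706.01258.

\bibitem{N2} H. Nakajima, \emph{Isoperimetric inequality on a metric measure space and Lipschitz order with an additive error}, arXiv:1902.07424.

\bibitem{NS} H. Nakajima and T. Shioya, \emph{Isoperimetric rigidity and distributions of $1$-Lipschitz functions}, arXiv:1801.01302. Statements and numbering are quoted from this version.

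\bibitem{QT} C. Qian and Z. Tang, \emph{Isoparametric functions on exotic spheres}, Adv. Math. \textbf{272} (2015).

\bibitem{Vi} C. Villani, \emph{Topics in optimal transportation}, American Mathematical Society, 2003.

\end{thebibliography}

\end{document}
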